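\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newcommand{\BBP}{\mathbb{P}}
\newcommand{\BBE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Binomial random graphs as minors in random subgraphs of graphs with large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite graph of minimum degree at least $k$, and let $G_p$ keep each of its edges independently with probability $p=(1+\eps)/k$. For every $p$ above the critical window, that is, whenever $\eps^3k\to\infty$, we prove that $G_p$ can be coupled to contain a large binomial random graph $G(m,q)$ as a minor, even with every edge replaced by a path of length $\lceil 1/\eps\rceil$. For $4/m\le q\le 1/2$, we determine up to an absolute constant the pairs $(m,q)$ for which this holds for all $G$. Thus every minor-monotone property transfers from binomial random graphs to $G_p$. In particular, for $\eps\le 1$, asymptotically almost surely $G_p$ has a cycle of length $\Omega(\eps^2k)$, treewidth and genus $\Omega(\eps^3k)$, and a complete minor of order $\Omega(\sqrt{\eps^3k})$. All these orders are best possible.
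\end{abstract}

\section{Introduction}

For a graph $G$ and $p\in[0,1]$, let $G_p$ be the random subgraph of $G$ in which each edge is kept independently with probability $p$. When $G=K_n$, this is the binomial random graph $G(n,p)$. We consider host graphs $G$ of minimum degree at least $k$ and of arbitrary order. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $k\to\infty$.

Krivelevich, Lee and Sudakov \cite{KLS} set out to extend the classical theory of $G(k+1,p)$ to all such hosts. They showed that $G_p$ a.a.s.\ has a cycle of length $(1-o(1))k$ if $pk\to\infty$, and a path of length $k$ if $p\ge(1+o(1))\log k/k$. Riordan \cite{Riordan} found a short proof of the first result, and sharper versions are due to Glebov, Naves and Sudakov \cite{GNS} and to Ehard and Joos \cite{EJ}. Several properties are also known to appear at $p=(1+\eps)/k$ for fixed $\eps>0$. Krivelevich and Sudakov \cite{KSu} found a path of linear length, and Krivelevich and Samotij \cite{KSa} found a cycle of linear length. Frieze and Krivelevich \cite{FK} proved that $G_p$ is a.a.s.\ non-planar. Erde, Kang and Krivelevich \cite{EKK} found a complete minor of order $\Omega(\sqrt{k/\log k})$, and asked whether the logarithm can be removed. For recent results on cycles under an average degree assumption, see \cite{CMW,HY}.

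Each of these properties is \emph{minor-monotone}: a graph has it whenever one of its minors does. Yet each was extended to general hosts by its own argument. Is there a single theorem that transfers all minor-monotone properties? The most direct explanation would be that a binomial random graph itself sits inside $G_p$ as a minor. We prove that this is the case.

For a graph $F$, let $F^{(\ell)}$ be obtained by replacing every edge of $F$ by a path of length $\ell$. Note that $F$ is a minor of $F^{(\ell)}$. In the following three theorems, $\eps=\eps(k)>0$ may tend to zero or to infinity, and we assume only that
\begin{equation}\label{eq:setting}
p=\frac{1+\eps}{k}\le 1\qquad\text{and}\qquad s:=\min\{\eps^3,\eps\}\,k\to\infty .
\end{equation}
The parameter $s$ is the order of the excess (edges minus vertices) of the giant component of $G(k+1,p)$. The condition $s\to\infty$ says that $p$ lies above the critical window.

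\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that the following holds. Let $G$ be a finite graph of minimum degree at least $k$, assume \eqref{eq:setting}, and let $\ell=\lceil1/\eps\rceil$. Suppose that $4/m\le q\le 1/2$ and
\[
qm^2\le cs\qquad\text{and}\qquad m\sqrt{\log(qm)}\le ck .
\]
Then $G_p$ and $F\sim G(m,q)$ can be coupled so that a.a.s.\ $F^{(\ell)}$ is a minor of $G_p$. In particular, every minor-monotone property $\mathcal P$ satisfies
\[
\BBP(G_p\in\mathcal P)\ge \BBP(G(m,q)\in\mathcal P)-o(1).
\]
\end{thm}

For example, if $p=d/k$ with $4\le d\le k/\log k$, then $G_p$ contains as a minor a binomial random graph $G(m,d/m)$ with $m=\Omega(k/\sqrt{\log d})$. One might hope for $m=(1-o(1))k$, but this is false. Both conditions of Theorem \ref{thm:main} are necessary, the second because of a construction of Norin, Reed, Thomason and Wood \cite{NRTW}.

\begin{thm}\label{thm:tight}
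There is an absolute constant $C$ such that the following holds. Assume \eqref{eq:setting}, let $4/m\le q\le1/2$, and suppose that $qm^2\ge Cs$ or $m\sqrt{\log (qm)}\ge Ck$. Then there is a graph $G$ of minimum degree at least $k$ such that, under every coupling, a.a.s.\ $G(m,q)$ is not a minor of $G_p$.
\end{thm}

When $\eps\to0$, the $2$-core of the giant component of $G(k+1,p)$ is a random graph with $\Theta(\eps^3k)$ edges, each subdivided about $1/\eps$ times \cite{DKLP}. Theorem \ref{thm:main} finds a structure of the same shape and size in every host. This has the following consequences.

\begin{thm}\label{thm:cor}
Let $G$ be a finite graph of minimum degree at least $k$, and let $p=(1+\eps)/k$ with $0<\eps\le1$ and $\eps^3k\to\infty$. Then a.a.s.\ $G_p$ has
\begin{itemize}
\setlength{\itemsep}{1pt}
\item[(i)] a cycle of length $\Omega(\eps^2k)$;
\item[(ii)] treewidth $\Omega(\eps^3k)$ and genus $\Omega(\eps^3k)$;
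\item[(iii)] a complete minor of order $\Omega(\sqrt{\eps^3k})$;
\item[(iv)] every graph with at most $c'\eps^3k/\log(\eps^3k)$ vertices and edges as a minor.
\end{itemize}
Here $c'>0$ and the implicit constants are absolute.
\end{thm}

For $G=K_{k+1}$, the orders in (i)--(iii) are known to be the correct ones \cite{JLR,DEK,DKK,FKO2}, so they cannot be improved. The results on cycles and minors for general hosts quoted above were proved for $\eps$ bounded away from zero. Part (iii) with fixed $\eps$ answers the question of \cite{EKK}.

The proof of Theorem \ref{thm:main} has three main ingredients. The first is an exploration on the scale of $1/\eps$ generations, which turns a barely supercritical random graph into one of large expected degree. The second is a version of Mader's contraction argument \cite{Mader} in which an edge is exposed only when we wish to contract it. It produces a dense minor whose edges are still random. The third is a rejection sampling procedure, which extracts from this minor a graph with exactly the law of $G(m,q)$. Section \ref{sec:prelim} introduces the framework. Section \ref{sec:networks} contains the second and third ingredients. In Section \ref{sec:proofs} we prove the three theorems and carry out the exploration.

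\medskip
\noindent\textbf{Notation.} We write $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. A \emph{model} of a graph $F$ consists of disjoint connected \emph{branch sets}, one for each vertex of $F$, together with a \emph{connecting path} between the corresponding branch sets for each edge of $F$. The interiors of these paths are disjoint from each other and from the branch sets. If all connecting paths have length at least $\ell$, then $F^{(\ell)}$ is a minor. Logarithms are natural, $k$ is assumed to be large, and all $o(1)$ terms are uniform over the host graphs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Networks}

A \emph{network} has a finite nonempty set of \emph{nodes} and a finite set of \emph{arcs}. Each arc goes from one node (its tail) to another, and parallel arcs are allowed. Each arc has a positive \emph{rate}. The arcs are partitioned into \emph{bundles}, each of total rate at most $1$. For $0<\mu\le1$, a network with $n$ nodes is a \emph{$(\mu,K)$-network} if
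\begin{itemize}
\setlength{\itemsep}{1pt}
\item the arcs between any two nodes have total rate at most $\mu$, and
\item the total rate of all arcs is at least $2\mu Kn$.
\end{itemize}

An arc of rate $\lambda$ carries a Poisson number of \emph{marks} with mean $\lambda$, independently of the other arcs. It is \emph{open} if it carries a mark. Directions are ignored when we speak of open paths and of connectivity. If each mark of an arc is selected with probability $\kappa$, then the selected and unselected marks form independent Poisson variables with means $\kappa\lambda$ and $(1-\kappa)\lambda$. We may therefore lower the rate of an unexposed arc at any time, or expose part of its rate and keep the rest for later.

Bundles are used only to control the lengths of paths. A path has a \emph{switch} at an inner node $x$ if its two arcs at $x$ lie in different bundles and at least one of them has tail $x$. In our application, a switch will force a long segment in $G_p$.

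Our constructions have a bounded number of stages, each of which succeeds a.a.s. The last stage generates a graph $F$ whose conditional law, given the earlier stages, is $G(m,q)$. If an earlier stage fails, we sample $F$ independently. This defines the required coupling.

\subsection{Probabilistic tools}

We use the Chernoff bounds for binomial, hypergeometric and Poisson variables, and the bounded differences inequality; see \cite{JLR}. We also use the following inequality of Dubins and Savage \cite{DS}.

\begin{thm}\label{thm:DS}
Let $(M_i)$ be a square-integrable martingale with $M_0=0$, and let $V_i$ be the sum of the conditional variances of its first $i$ increments. For all $a,b>0$,
\[
\BBP(M_i\ge a+bV_i\text{ for some }i)\le\frac1{1+ab}.
\]
\end{thm}

Finally, we need the following case of \cite[Theorem 1.1]{KLS}.

\begin{thm}\label{thm:path}
If $p\ge 25/(n-1)$, then $G(n,p)$ has a path with at least $n/2$ vertices with probability tending to $1$ as $n\to\infty$.
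\end{thm}

\section{Random graphs in networks}\label{sec:networks}

In this section we prove the following theorem. Here asymptotic statements refer to $K\to\infty$.

\begin{thm}\label{thm:network}
There are absolute constants $D\ge8$ and $c_0>0$ such that the following holds. Consider a $(\mu,K)$-network with $\mu K\ge D$, and let $4/m\le q\le1/2$. Suppose that either
\begin{itemize}
\setlength{\itemsep}{1pt}
\item[(i)] $qm^2\le c_0K$, or
\item[(ii)] $qm^2\le c_0\mu K^2$ and $m\sqrt{\log(qm)}\le c_0K$.
\end{itemize}
Then the marks can be coupled with $F\sim G(m,q)$ so that a.a.s.\ the open arcs contain a model of $F$. In case (i), every connecting path can be required to have a switch.
\end{thm}

\subsection{Contracting to a dense network}

We will repeatedly merge two nodes along an open arc. Thus a current node is always a set of original nodes that is connected by open arcs. Switches always refer to the original network.

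\begin{lem}\label{lem:mader}
In a $(\mu,K)$-network with $\mu K\ge8$, we can a.a.s.\ obtain, by merging and deleting nodes, a set of $n\ge K/6$ nodes and a simple digraph $H$ on them with at least $n^2/160$ edges and with the following property. Each edge $(x,y)$ of $H$ is represented by unexposed arcs from $x$ to $y$ of total rate $\mu/160$, and none of these arcs shares a bundle with an arc used for merging.
\end{lem}

\begin{proof}
Let $V$ be the current set of nodes. Let $w(x,y)\in[0,1]$ be the total rate of the current arcs between $x$ and $y$, divided by $\mu$, with $w(x,x)=0$. For $U\subseteq V$, let $w(U)$ be the sum of $w(x,y)$ over the unordered pairs in $U$. Define the potential
\[
\Phi=w(V)-K|V|.
\]
Call a pair $x,y$ \emph{light} if $w(x,y)>0$ and $\sum_z w(x,z)w(y,z)\le K/4$. We repeat the following steps.
\begin{itemize}
\item[(a)] If some node meets no arc, delete it.
\item[(b)] Otherwise, take a light pair $x,y$, and expose and remove all arcs between $x$ and $y$. If one of them is open, merge $x$ and $y$ along one such arc and remove the rest of its bundle. Then lower to $1$ any value of $w$ that exceeds $1$.
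\end{itemize}
At the start, and after every step that decreases $|V|$, we check whether $w(V)\ge2K|V|$. If so, we \emph{trim}: we scale all rates down so that $w(V)=2K|V|$. The process fails if $\Phi\le0$, and otherwise ends when no step is possible. It terminates, since every step removes a node or an arc.

Consider a step (b), and put $t=\mu w(x,y)\le1$. With probability $e^{-t}$ no arc is open, and $\Phi$ decreases by $w(x,y)$. Otherwise $|V|$ drops by one. In this case, removing the arcs between $x$ and $y$ and the bundle decreases $w(V)$ by at most $1+1/\mu\le K/4$. Lowering the weights decreases it by at most another $K/4$, since the pair is light and $u+v-1\le uv$ for $u,v\in[0,1]$. So $\Phi$ increases by at least $K/2$. Hence the step multiplies $e^{-\mu\Phi/2}$ by a factor whose expectation is at most
\[
e^{-t}e^{t/2}+te^{-\mu K/4}\le \Big(1-\frac t3\Big)+te^{-2}\le1 .
\]
Step (a) increases $\Phi$. Thus $e^{-\mu\Phi/2}$ is a nonnegative supermartingale between trimmings.

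If we trim when $|V|=j$, then $2Kj\le j^2/2$, so $j\ge4K$. Afterwards $\Phi=Kj$, and by optional stopping the process fails before the next trimming with probability at most $e^{-\mu Kj/2}\le e^{-4j}$. We trim at the start, and at most once for each $j$. So the probability of failure is at most $\sum_{j\ge4K}e^{-4j}=o(1)$.

Suppose that the process does not fail. At the end $V\ne\emptyset$ and $w(V)\le2K|V|$, so some node $v$ has $0<d:=\sum_zw(v,z)\le4K$. There is no light pair, so $\sum_z w(v,z)w(x,z)>K/4$ whenever $w(v,x)>0$. In particular $d>K/4$. Form a set $U$ by including each $z$ independently with probability $w(v,z)$. Then $\BBE\,w(U)\ge Kd/8$ and $\BBE|U|^2\le d^2+d\le5Kd$. Therefore some $U$ satisfies
\[
w(U)-\frac{|U|^2}{80}\ge\frac{Kd}{16}\ge\frac{K^2}{64}.
\]
Let $n=|U|$. As $w(U)\le n^2/2$, we have $n\ge K/6$. The pairs of weight below $1/80$ contribute at most $n^2/160$ to $w(U)$, so at least $n^2/160$ pairs have weight at least $1/80$. For each of them, one of the two directions has total rate at least $\mu/160$. These directions form $H$, and we lower their rates to $\mu/160$.
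\end{proof}

Next we raise the density to almost $1$, using dependent random choice (see \cite{FS}). Fix $\eta=2^{-11}$.

\begin{lem}\label{lem:boost}
If $D$ is large enough, then in a $(\mu,K)$-network with $\mu K\ge D$ we can a.a.s.\ obtain a set of $n_1=\Omega(K)$ merged nodes and a graph $J$ on them such that
\begin{itemize}
\setlength{\itemsep}{1pt}
\item[(a)] $J$ has minimum degree at least $(1-\eta)n_1$;
\item[(b)] each edge of $J$ is represented by unexposed arcs of total rate $\mu/320$;
\item[(c)] there are at least $n_1/3$ disjoint \emph{linked pairs} of nodes of $J$. The two nodes of a linked pair are joined by an open path with a switch, and the interiors of these paths are disjoint from each other and from all nodes of $J$.
\end{itemize}
\end{lem}

\begin{proof}
Take $H$ and $n$ from Lemma \ref{lem:mader}. Let $\delta=\eta/48$ and $\beta=\delta/(2\cdot160^2)$. Fix $\gamma>0$ with $\gamma\le\beta/700$ and $e^{-\beta/(6\gamma)}\le\delta$, and let $n_0=\lfloor\gamma n\rfloor$.

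Call an ordered pair of nodes \emph{poor} if they have fewer than $\beta n$ common in-neighbors in $H$. Let $U$ be the out-neighborhood of a uniformly random node, and let $P$ count the poor pairs in $U$. Then $\BBE|U|^2\ge(n/160)^2$ and $\BBE P\le\beta n^2$. So for some choice, $|U|^2-P/\delta\ge\frac12(n/160)^2$. This set has $|U|\ge n_0$ and $P\le\delta|U|^2$. By averaging, it has a subset $U_0$ of size $n_0$ with at most $\delta n_0^2$ poor pairs of distinct nodes.

Let $\kappa=160/(\mu n_0)$. If $D$ is large, then $\kappa\le\beta/256$. Expose a $\kappa$-fraction of the rate of every arc representing an edge of $H$ from outside $U_0$ into $U_0$. Each such edge of $H$ is thus exposed at rate $1/n_0$. For each $z\notin U_0$, consider the marks found on arcs leaving $z$. Their expected number is at most $1$, and they are independent for different $z$.
\begin{itemize}
\setlength{\itemsep}{1pt}
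\item If there is exactly one mark, and it leads to $x$, merge $z$ into $x$.
\item If there are exactly two marks, they lie in different bundles, and they lead to distinct nodes $x$ and $y$, say that $z$ \emph{links} $x$ and $y$.
\end{itemize}
In the second case we get an open path from $x$ to $y$ through $z$. Let $f$ be its first arc, which is directed from $z$ to $x$. The other arc of the path at the original tail of $f$ is either the second marked arc or an arc used for merging in Lemma \ref{lem:mader}. Neither is in the bundle of $f$, so the path has a switch.

Call an ordered pair $(x,y)$ of distinct nodes of $U_0$ \emph{missed} if no in-neighbor of $y$ was merged into $x$. A pair that is not poor has at least $\beta n/2$ common in-neighbors outside $U_0$. Each of them is merged into $x$ with probability at least $1/(en_0)$. So the pair is missed with probability at most $e^{-\beta/(6\gamma)}\le\delta$. The outcome at one node $z$ affects the number of missed pairs by at most $n_0$. By the bounded differences inequality, a.a.s.\ at most $3\delta n_0^2$ pairs are missed.

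Delete every $x$ that is the first entry of more than $\eta n_0/4$ missed pairs. This leaves $n_1\ge3n_0/4$ nodes. Join two of them in $J$ unless their pair is missed in both orders. Then (a) holds. Since $\kappa\le1/2$, (b) holds after lowering rates.

For (c), fix $W\subseteq U_0$ with $|W|\ge n_0/4$. Let $t_zn_0$ be the number of out-neighbors of $z$ in $W$, so that $t_z\le 1$. The exposed rate of a bundle is at most $\kappa$, and the exposed rate from $z$ to one node is at most $1/n_0$. So $z$ links two nodes of $W$ with probability at least $(t_z^2-\kappa-1/n_0)/(2e)$. Counting common in-neighbors gives
\[
\sum_{z\notin U_0}t_z^2\ge\frac{|W|(|W|-1)-\delta n_0^2}{n_0^2}\cdot\frac{\beta n}{2}\ge\frac{\beta n}{64}.
\]
Hence these probabilities sum to at least $\beta n/(256e)\ge n_0$. The probability that some such $W$ contains no linked pair is therefore at most $2^{n_0}e^{-n_0}=o(1)$. So a.a.s.\ a maximal family of disjoint linked pairs in $J$ leaves fewer than $n_0/4\le n_1/3$ nodes uncovered. This gives (c).
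\end{proof}

\subsection{Generating independent edges}

Fix $J$ as in Lemma \ref{lem:boost}, and put
\[
\rho=\mu/320,\qquad h=\lfloor n_1/6\rfloor,\qquad a=\lfloor h/2000\rfloor .
\]
Then $a=\Omega(K)$, and we take $D$ large enough that $\rho a\ge1$. Choose disjoint families $\mathcal Z_1,\mathcal Z_2$ of $h$ linked pairs each, and order the two nodes of each pair arbitrarily. At least $n_1/3$ nodes of $J$ remain. By Chernoff's inequality for a random subset, they contain a set $A$ of size $a$ such that each node is adjacent to all but at most $4\eta a$ nodes of $A$.

The next lemma lets us treat any digraph on $A$ as if its edges were present in the host and appeared independently.

\begin{lem}\label{lem:sample}
Let $\mathcal Z\in\{\mathcal Z_1,\mathcal Z_2\}$, and suppose that the edges of $J$ between $\mathcal Z$ and $A$ are unexposed. Let $\Gamma$ be a simple digraph on $A$ with all out-degrees at most $\Delta$, where $1/\rho\le\Delta\le a$. Using only these edges and auxiliary randomness, we can generate independent Poisson variables $N_{xy}$ of mean $30/\Delta$, for $(x,y)\in\Gamma$, so that a.a.s.\ the following holds. The edges $(x,y)$ with $N_{xy}>0$ can be assigned distinct pairs $(z,z')\in\mathcal Z$ for which $xz$ and $z'y$ are open.
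\end{lem}

\begin{proof}
We work in rounds. In each of the first $\lfloor h/2\rfloor$ rounds, pick an unused pair $(z,z')\in\mathcal Z$ uniformly at random. Expose the edges of $J$ between $z$ and $A$, each at rate $1/a$. If there is exactly one mark, say on $zx$, expose the edges of $J$ between $z'$ and the out-neighborhood of $x$ in $\Gamma$, each at rate $1/\Delta$. If again there is exactly one mark, say on $z'y$, \emph{propose} $(x,y)$.

Fix $(x,y)\in\Gamma$. At most $2\eta n_1\le h/4$ pairs of $\mathcal Z$ fail to have $xz,z'y\in E(J)$, and at least $h/2$ pairs are unused. So, given the previous rounds, $(x,y)$ is proposed with probability
\[
\pi(x,y)\ge\frac12\cdot\frac1{ea}\cdot\frac1{e\Delta}\ge\pi_0:=\frac1{15a\Delta}.
\]
Accept the proposal with probability $\pi_0/\pi(x,y)$. Whatever the past, each edge of $\Gamma$ is now accepted with probability exactly $\pi_0$. The outcomes of the rounds are therefore independent and identically distributed. Extend them to an infinite such sequence using auxiliary randomness.

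Let $R$ be an independent Poisson variable of mean $450a$, and let $N_{xy}$ be the number of times $(x,y)$ is accepted in the first $R$ rounds. These are independent Poisson variables of mean $450a\pi_0=30/\Delta$. Since $450a<h/4$, a.a.s.\ $R\le h/2$, and then every accepted edge has its own pair in $\mathcal Z$.
\end{proof}

In case (ii) of Theorem \ref{thm:network} there may be too few linked pairs to give one to each edge of $F$. We then use random branch sets, most pairs of which can be joined directly, and reroute the remaining pairs. This plan goes back to the work on the extremal function for minors \cite{Kostochka,Thomason,RW}.

\begin{proof}[Proof of Theorem \ref{thm:network}]
Let $\lambda=-\log(1-q)\le2q$ and $b=\lfloor a/(8m)\rfloor$. In both cases $m\le c_0K$. So for small $c_0$ we have $b\ge6$ and $b\ge a/(16m)$.

Apply Lemma \ref{lem:sample} to $\mathcal Z_1$, with $\Gamma$ complete and $\Delta=a$. The pairs with $N_{xy}+N_{yx}>0$ form a copy of $G(a,1-e^{-60/a})$ on $A$. By Theorem \ref{thm:path}, a.a.s.\ it contains a path with $4mb\le a/2$ vertices. Choose such an ordered path uniformly at random. By symmetry, it is a uniformly random sequence of $4mb$ distinct elements of $A$. Cut it into consecutive \emph{bags} $X_1,\dots,X_{4m}$ of size $b$. Each bag, together with the linked pairs and paths joining its consecutive nodes, is connected by open arcs. These connected sets are disjoint, and $m$ of them will be the branch sets.

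It suffices to choose $m$ bags and to generate independent Poisson variables of mean at least $\lambda$, one for each two chosen bags, whose positive values a.a.s.\ supply disjoint connecting paths. Indeed, after thinning each variable to mean $\lambda$, the positive ones form a graph with law $G(m,q)$.

\medskip
\noindent\textbf{Case (i).} Choose the first $m$ bags, and apply Lemma \ref{lem:sample} to $\mathcal Z_2$, with $\Gamma$ complete and $\Delta=a$. For $i<j$, the sum of $N_{xy}$ over $X_j\times X_i$ has mean
\[
\frac{30b^2}a\ge\frac{30a}{256m^2}\ge\lambda,
\]
provided that $c_0$ is small. Each connecting path passes through its own linked pair, so it has a switch.

\medskip
\noindent\textbf{Case (ii).} Put $\zeta=2^{-b^2/4}$. Since $b=\Omega(K/m)$, for small $c_0$ the two hypotheses give
\begin{equation}\label{eq:b}
\rho b^2/4\ge\lambda\qquad\text{and}\qquad \zeta\lambda m\le1 .
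\end{equation}
Call two bags a \emph{bad pair} if $e_J(X_i,X_j)<b^2/4$. Call a bag \emph{typical} if at most $4^{-b}a$ nodes of $A$ have fewer than $b/2$ neighbors in it. Call $X_j$ \emph{good} if it is typical and forms a bad pair with at most $\zeta m$ typical bags $X_i$ with $i<j$.

Condition on $X_1,\dots,X_{j-1}$. Each node of $X_j$ is drawn from at least $a/2$ candidates. So for a fixed set of at most $\tau a$ nodes, the probability that it contains at least half of $X_j$ is at most $2^b(2\tau)^{b/2}$. Taking $\tau=4\eta=2^{-9}$, we see that a given node has fewer than $b/2$ neighbors in $X_j$ with probability at most $8^{-b}$. Taking $\tau=4^{-b}$, we see that $X_j$ forms a bad pair with a given earlier typical bag with probability at most $2^{3b/2-b^2}\le\zeta^2$. By Markov's inequality, $X_j$ fails to be good with conditional probability at most $2^{-b}+4\zeta\le2^{1-b}$. Thus the probability that fewer than $m$ bags are good is at most
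\[
2^{4m}\,2^{3m(1-b)}\le2^{-bm}\le2^{-a/16}=o(1).
\]

Choose $m$ good bags. If two of them do not form a bad pair, we use the number of marks on the edges of $J$ between them. Its mean is at least $\lambda$ by \eqref{eq:b}. For the other pairs, let $\Gamma$ be the union of $X_j\times X_i$ over the bad pairs of chosen bags with $i<j$. Its out-degrees are at most $\zeta mb\le\zeta a$. Apply Lemma \ref{lem:sample} to $\mathcal Z_2$ with $\Delta=\max\{\zeta a,1/\rho\}$. By \eqref{eq:b}, we have $\lambda\zeta a\le16b$ and $\lambda/\rho\le b^2$. So the sum of $N_{xy}$ over $X_j\times X_i$ has mean $30b^2/\Delta\ge\lambda$. The edges inside $A$ and the edges at $\mathcal Z_2$ are distinct and were unexposed, so all these variables are independent.
\end{proof}

\section{Random subgraphs above the critical window}\label{sec:proofs}

\subsection{Proofs of the theorems}

When $pk$ is large, $G$ itself gives a network to which Theorem \ref{thm:network} applies. For smaller $p$ we need the following structural lemma, whose proof we postpone.

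\begin{lem}\label{lem:structure}
Fix $D\ge1$. Let $G$ have minimum degree at least $k$, and let $p=(1+\eps)/k$, where $0<\eps\le1/10$ and $\eps^3k\to\infty$. Put $r=\lceil1/\eps\rceil$. Then a.a.s.\ there is a $(\mu,K)$-network with $\mu K=D$ and $K=\Omega_D(\eps^3k)$ such that
\begin{itemize}
\setlength{\itemsep}{1pt}
\item[(a)] its nodes are vertex-disjoint trees in $G_p$;
\item[(b)] its arcs are distinct edges of $G$ between these trees, each with a direction and with rate at most $\eps/k$;
\item[(c)] if the tail vertex of an arc $f$ and an end vertex of an arc $f'$ lie in one tree, at distance less than $r$ in that tree, then $f$ and $f'$ are in the same bundle.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D$ and $c_0$ be given by Theorem \ref{thm:network}.

\medskip
\noindent\textbf{Case 1. $pk\ge4D$.} Here $\ell=1$. Direct the edges of $G$ arbitrarily, give each rate $p$, and let each form its own bundle. This is a $(p,k/4)$-network. As $1-e^{-p}\le p$, we may assume that its open arcs are edges of $G_p$. We have $\mu K\ge D$ and $\mu K^2=pk^2/16\ge s/16$, so Theorem \ref{thm:network}(ii) applies if $c\le c_0/16$.

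\medskip
\noindent\textbf{Case 2. $pk<4D$.} Let $\eps'=\min\{\eps/2,1/10\}$. As $\eps<4D$, we have $\eps'^3k=\Omega(s)$. We may assume that $G_p$ contains the union of independent graphs $G_{p_1}$ and $G_{p_2}$, where $p_1=(1+\eps')/k$ and $p_2=\eps'/k$. Apply Lemma \ref{lem:structure} to $G_{p_1}$. By (b), we may assume that all open arcs of the resulting network are edges of $G_{p_2}$.

Since $K=\Omega(s)$, Theorem \ref{thm:network}(i) applies if $c$ is small. It gives a model of $F$ in the network, and hence in $G_p$. By (c), at a switch a connecting path travels a distance of at least $\lceil1/\eps'\rceil\ge\ell$ inside a tree. So $F^{(\ell)}$ is a minor of $G_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
Suppose that $qm^2\ge Cs$, and take $G=K_{k+1}$. A.a.s.\ the giant component of $G(k+1,p)$ has excess $O(s)$, and every other component has at most one cycle (see \cite[Chapter 5]{JLR}). Then every subgraph, and hence every minor, has excess $O(s)$. On the other hand, $m\ge8$ and $m\le qm^2/4$, so a.a.s.\ $G(m,q)$ has excess at least $qm^2/8$. For large $C$ it is therefore not a minor.

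Now suppose that $m\sqrt{\log(qm)}\ge Ck$. If $m>k+1$, take $G=K_{k+1}$ again. Otherwise $\log(qm)\ge C^2$, so $d=2\lfloor qm/4\rfloor$ is large. By the main theorem of \cite{NRTW}, for all large $d$ and all $m\ge d+1$ there is a graph of average degree at least $\frac12m\sqrt{\log d}$ that contains a uniformly random graph with $m$ vertices and $dm/2$ edges as a minor with probability less than $2^{-m}$. For large $C$, this average degree is at least $2k$. Let $G$ be a subgraph of minimum degree at least $k$. Since $m\to\infty$ and $G(m,q)$ a.a.s.\ has at least $dm/2$ edges, a.a.s.\ it is not even a minor of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cor}]
Apply Theorem \ref{thm:main} with $m=\lfloor c\eps^3k/4\rfloor$ and $q=4/m$. The graph $F\sim G(m,4/m)$ a.a.s.\ has a cycle of length $\Omega(m)$ \cite{AKS,KSu}. So $F^{(\ell)}$ has a cycle of length $\Omega(m/\eps)$, which gives (i). Also, a.a.s.\ $F$ has treewidth $\Omega(m)$ \cite{LLO}, has a complete minor of order $\Omega(\sqrt m)$ \cite{FKO1}, and contains as a minor every graph with at most $c''m/\log m$ vertices and edges, for an absolute $c''>0$ \cite[Corollary 8.9]{Kriv}. Since the genus of $K_t$ is $\Omega(t^2)$, parts (ii)--(iv) follow.
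\end{proof}

\subsection{Proof of the structural lemma}

As in \cite{FK,EKK}, we grow a forest in $G_p$ and cut it into pieces. A supercritical exploration of a finite graph can die out only because many edges of $G$ lead back to visited vertices, and these edges will be our arcs. To lose only a constant factor as $\eps\to0$, we explore $r$ generations at a time, from at most $r$ vertices at once. On this scale the process at least doubles in expectation, and we can afford to discard the atypical steps altogether.

\begin{proof}[Proof of Lemma \ref{lem:structure}]
Let $L=6400$, $N=Lr^2$ and $\omega=\lceil\sqrt{\eps^3k}\,\rceil$. Note that
\[
2\le(1+\eps)^r\le3,\qquad\omega\to\infty,\qquad\omega r^3=o(k).
\]
For each vertex of $G$, fix a list of exactly $k$ of its neighbors.

\medskip
\noindent\textbf{Step 1: The exploration.}
The exploration is divided into \emph{units}, each of which starts from a set of at most $r$ \emph{seeds}. Initially we declare $\omega r$ arbitrary vertices visited, and split them into the seed sets of $\omega$ units. We process the units one at a time, in the order of their creation.

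The seeds of a unit form its generation $0$. For $i=0,\dots,r-1$, take each vertex $v$ of generation $i$ in turn, and go through the vertices $u$ on its list. If $u$ is already visited, call $(v,u)$ a \emph{blocked arc}. Otherwise expose the edge $vu$. If it is in $G_p$, then $u$ becomes visited, as a child of $v$ in generation $i+1$. We \emph{abort} the unit as soon as its generations contain $N$ vertices in total. No edge is exposed twice.

Let the unit have $j$ seeds, $X$ vertices in generation $r$, and $Y$ blocked arcs. Replace each blocked arc, and each trial omitted because of aborting, by an independent imaginary trial with success probability $p$. Give each imaginary vertex $k$ imaginary trials. This completes the unit to $j$ independent Galton--Watson trees with offspring law $\mathrm{Bin}(k,p)$, run up to generation $r$. Let $Z$ be the size of their generation $r$, and let $W$ be the conditional expectation of $Z$ given the real exploration. A blocked arc from generation $i$ contributes $(1+\eps)^{r-i}/k$ to $W$. So if the unit is not aborted, then
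\begin{equation}\label{eq:W}
X+Y/k\le W\le X+3Y/k .
\end{equation}

Call the unit \emph{wild} if it is aborted, or $W>Lr$, or more than $L$ seeds have real descendants in generation $r$. Otherwise call it \emph{tame}. A wild unit creates no new units. For a tame unit, split the descendants of each seed in generation $r$ into as few sets of size at most $r$ as possible. These are the seed sets of its \emph{child units}. Their number $Q$ is at most $L+X/r\le2L$. For a wild unit put $Q=0$.

The exploration ends, since $G$ is finite. Let $\nu$ be the total number of units, and let $B$ be the total number of blocked arcs of tame units.

\begin{claim}\label{claim:blocked}
A.a.s.\ $B\ge kr\nu/180$.
\end{claim}

\begin{proof}
Consider a unit with $j\le r$ seeds, and condition on everything before it is processed. We have $2j\le\BBE W\le3j$. The offspring variance is at most $1+\eps$, so generation $r$ of one Galton--Watson tree has variance at most $r(1+\eps)^{2r}\le9r$. Hence
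\[
\BBE W^2\le\BBE Z^2\le9j^2+9jr\le18jr .
\]
Let $x_i$ be the probability that one such tree reaches generation $i$, and put $y=(1+\eps)x_i\le1.1$. By the Bonferroni inequalities, $x_{i+1}=1-(1-y/k)^k\le y-y^2/4$. So $1/x_{i+1}\ge1/((1+\eps)x_i)+1/4$, and therefore $x_r\le12/r$.

The $j$ trees have expected total size at most $3j(r+1)\le6jr$. By Markov's inequality, applied to each of the three ways of being wild,
\[
\BBP(\text{wild})\le\frac{6j}{Lr}+\frac{3j}{Lr}+\frac{12j}{Lr}=\frac{21j}{Lr}.
\]
The Cauchy--Schwarz inequality now gives $\BBE[W\mathbf 1_{\rm wild}]\le j\sqrt{378/L}\le j/4$. Also $\BBE Q\le jx_r+\BBE X/r\le15j/r$. So the variable $\xi=W\mathbf 1_{\rm tame}-rQ/60$ satisfies
\[
\BBE\xi\ge\frac{3j}2,\qquad \BBE\xi^2\le18jr+\frac{r^2}{3600}\cdot2L\cdot\frac{15j}r\le100jr .
\]

Let $\sigma\ge\omega r$ be the total number of seeds of all units. Apply Theorem \ref{thm:DS} to the martingale with increments $\BBE\xi-\xi$, taking $a=\omega r/4$ and $b=1/(400r)$. With probability $1-O(1/\omega)$, the sum over all units satisfies
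\[
\sum\xi\ge\frac{3\sigma}2-\frac{\omega r}4-\frac{\sigma}4\ge\sigma .
\]
On the other hand, the values $X$ of the tame units sum to $\sigma-\omega r$, and the values $Q$ sum to $\nu-\omega$. By \eqref{eq:W},
\[
\sum\xi\le\sigma-\omega r+\frac{3B}k-\frac{r(\nu-\omega)}{60}\le\sigma+\frac{3B}k-\frac{r\nu}{60}.
\]
Comparing the two bounds proves the claim.
\end{proof}

We condition on this event. The rest of the proof exposes no more edges.

\medskip
\noindent\textbf{Step 2: The nodes.}
The visited vertices form a rooted forest $T\subseteq G_p$. A tame unit \emph{owns} its generations $0,\dots,r-1$, and a wild unit owns all its real vertices. Every vertex of $T$ is owned by exactly one unit, and each unit owns at most $N$ vertices. So $|T|\le N\nu$.

A \emph{piece} consists of a seed and its descendants owned by the same unit. A piece is \emph{fertile} if one of its vertices has a child in another piece. A \emph{cell} consists of a fertile piece and all infertile pieces that hang directly from it. A unit has at most $L$ fertile pieces and at most $2L$ child units. So the cells are disjoint subtrees of $T$, each with at most $(2L+1)N$ vertices. They form a rooted forest with at most $L\omega$ roots, in which every cell has at most $2L^2$ children. There are at most $\nu$ cells, since every fertile piece has its own child unit. The only vertices outside the cells lie in infertile pieces of the initial units, and there are at most $\omega N$ of them.

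Let $M=M(D)$ be a large constant, to be fixed below. As long as possible, take a deepest remaining cell whose remaining subtree has at least $M$ cells, and remove this subtree. It has at most $2L^2M+1$ cells. The subtrees of $T$ removed in this way are our nodes. There are at most $\nu/M$ of them, and each has $O_D(r^2)$ vertices. Fewer than $M$ cells remain at each root, so the nodes cover all but $O_D(\omega r^2)$ vertices of $T$.

\medskip
\noindent\textbf{Step 3: The arcs and bundles.}
Call two units \emph{close} if they are equal, or one is a child of the other, or they have the same parent. Each unit is close to at most $4L$ others. Vertices at distance less than $r$ in $T$ are owned by close units. Indeed, each of them is owned by the unit that owns their last common ancestor, or by a child of that unit.

Call a blocked arc of a tame unit \emph{useful} if its ends lie in two different nodes and are owned by units that are not close. Both ends of a blocked arc lie in $T$. Since $G$ is simple, the number of such arcs that are not useful is at most
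\[
O_D(\omega r^2)\,|T|=O_D(\omega r^4\nu)=o(kr\nu).
\]
By Claim \ref{claim:blocked}, at least $kr\nu/200$ arcs are useful.

Let $\theta=1/(16L)$. Independently color each unit red with probability $\theta$ and blue with probability $\theta$, and otherwise leave it uncolored. Keep a useful arc $(v,u)$ if the unit of $v$ is red, all other units close to it are uncolored, and the unit of $u$ is blue. This happens with probability at least $\theta^2(1-2\theta)^{4L}\ge\theta^2/2$. Fix a coloring for which at least $\theta^2kr\nu/400$ arcs are kept. These are the arcs of our network. Give each of them rate $1/(Lrk)\le\eps/k$, and put two arcs in the same bundle if their tails are owned by the same unit.

All arcs go from red to blue, so no edge of $G$ is used twice, and (b) holds. By \eqref{eq:W}, a tame unit has at most $Lrk$ blocked arcs, so each bundle has rate at most $1$. For (c), suppose that an end $u$ of $f'$ is at distance less than $r$ from the tail $v$ of $f$. The unit of $u$ is colored and is close to the unit of $v$, so the two units are equal. This unit is red, so $u$ is the tail of $f'$, and $f,f'$ are in the same bundle.

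Finally, the total rate is at least $\theta^2\nu/(400L)$. If $M\ge800LD/\theta^2$, this is at least $2D$ times the number of nodes. Two nodes are joined by $O_D(r^4)$ arcs, so the total rate between them is at most $\mu:=C_Dr^3/k$ for a suitable constant $C_D$. We have $\mu=o(1)$. Thus we have a $(\mu,K)$-network with $K=D/\mu=\Omega_D(\eps^3k)$.
\end{proof}

\section{Concluding remarks}

Theorems \ref{thm:main} and \ref{thm:tight} describe, up to a constant factor, which binomial random graphs occur as minors in $G_p$ for all hosts of minimum degree $k$. Because of this factor, Theorem \ref{thm:main} does not recover asymptotically sharp results, such as the cycle of length $(1-o(1))k$ in \cite{KLS}. For large $pk$, Theorem \ref{thm:tight} shows that a loss in the number of vertices cannot be avoided in a coupling of this kind. Near the critical point we know of no such obstruction. If $\eps\to0$ and $\eps^3k\to\infty$, can $G_p$ always be coupled to contain the $2$-core of $G(k+1,(1+(1-o(1))\eps)/k)$ as a minor?

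A graph of average degree $k$ has a subgraph of minimum degree at least $k/2$. Hence our results apply to such graphs for $p=(2+\eps)/k$ with $\eps^3k\to\infty$. In view of \cite{HY}, it is natural to expect that Theorem \ref{thm:main} holds as stated for hosts of average degree $k$. Theorem \ref{thm:network} assumes only a bound on the average degree, so it would suffice to extend Lemma \ref{lem:structure}.

\begin{thebibliography}{99}

\bibitem{AKS} M. Ajtai, J. Koml\'os, and E. Szemer\'edi, The longest path in a random graph, \emph{Combinatorica} 1 (1981), 1--12.

\bibitem{CMW} M. Christoph, A. M\"uyesser, and Y. Wigderson, Robustness and hyperstability for the Erd\H{o}s--Gallai theorem, arXiv:2607.02483.

\bibitem{DKLP} J. Ding, J. H. Kim, E. Lubetzky, and Y. Peres, Anatomy of a young giant component in the random graph, \emph{Random Struct. Algor.} 39 (2011), 139--178.

\bibitem{DEK} T. A. Do, J. Erde, and M. Kang, A note on the width of sparse random graphs, arXiv:2202.06087.

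\bibitem{DKK} C. Dowden, M. Kang, and M. Krivelevich, The genus of the Erd\H{o}s--R\'enyi random graph and the fragile genus property, \emph{Random Struct. Algor.} 56 (2020), 97--121.

\bibitem{DS} L. E. Dubins and L. J. Savage, A Tchebycheff-like inequality for stochastic processes, \emph{Proc. Nat. Acad. Sci. USA} 53 (1965), 274--275.

\bibitem{EJ} S. Ehard and F. Joos, Paths and cycles in random subgraphs of graphs with large minimum degree, \emph{Electron. J. Combin.} 25 (2018), P2.31.

\bibitem{EKK} J. Erde, M. Kang, and M. Krivelevich, Large complete minors in random subgraphs, \emph{Combin. Probab. Comput.} 30 (2021), 619--630.

\bibitem{FKO1} N. Fountoulakis, D. K\"uhn, and D. Osthus, The order of the largest complete minor in a random graph, \emph{Random Struct. Algor.} 33 (2008), 127--141.

\bibitem{FKO2} N. Fountoulakis, D. K\"uhn, and D. Osthus, Minors in random regular graphs, \emph{Random Struct. Algor.} 35 (2009), 444--463.

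\bibitem{FS} J. Fox and B. Sudakov, Dependent random choice, \emph{Random Struct. Algor.} 38 (2011), 68--99.

\bibitem{FK} A. Frieze and M. Krivelevich, On the non-planarity of a random subgraph, \emph{Combin. Probab. Comput.} 22 (2013), 722--732.

\bibitem{GNS} R. Glebov, H. Naves, and B. Sudakov, The threshold probability for long cycles, \emph{Combin. Probab. Comput.} 26 (2017), 208--247.

\bibitem{HY} X. Hou and Z. Yin, Long cycles in random subgraphs under an average degree condition, arXiv:2612.14648.

\bibitem{JLR} S. Janson, T. \L uczak, and A. Ruci\'nski, \textbf{Random graphs}, Wiley, New York (2000).

\bibitem{Kostochka} A. V. Kostochka, Lower bound of the Hadwiger number of graphs by their average degree, \emph{Combinatorica} 4 (1984), 307--316.

\bibitem{Kriv} M. Krivelevich, Expanders -- how to find them, and what to find in them, in \emph{Surveys in Combinatorics 2019}, Cambridge University Press; arXiv:1812.11562.

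\bibitem{KLS} M. Krivelevich, C. Lee, and B. Sudakov, Long paths and cycles in random subgraphs of graphs with large minimum degree, \emph{Random Struct. Algor.} 46 (2015), 320--345.

\bibitem{KSa} M. Krivelevich and W. Samotij, Long paths and cycles in random subgraphs of $H$-free graphs, \emph{Electron. J. Combin.} 21 (2014), P1.30.

\bibitem{KSu} M. Krivelevich and B. Sudakov, The phase transition in random graphs: a simple proof, \emph{Random Struct. Algor.} 43 (2013), 131--138.

\bibitem{LLO} C. Lee, J. Lee, and S. Oum, Rank-width of random graphs, \emph{J. Graph Theory} 70 (2012), 339--347.

\bibitem{Mader} W. Mader, Homomorphies\"atze f\"ur Graphen, \emph{Math. Ann.} 178 (1968), 154--168.

\bibitem{NRTW} S. Norin, B. Reed, A. Thomason, and D. R. Wood, A lower bound on the average degree forcing a minor, arXiv:1907.01202.

\bibitem{RW} B. Reed and D. R. Wood, Forcing a sparse minor, \emph{Combin. Probab. Comput.} 25 (2016), 300--322.

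\bibitem{Riordan} O. Riordan, Long cycles in random subgraphs of graphs with large minimum degree, \emph{Random Struct. Algor.} 45 (2014), 764--767.

\bibitem{Thomason} A. Thomason, An extremal function for contractions of graphs, \emph{Math. Proc. Cambridge Philos. Soc.} 95 (1984), 261--265.

\end{thebibliography}
\end{document}
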